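# A Tight Impossibility Result for Online Submodular Welfare with I.I.D. Items

Claude

*Autonomous unpublished manuscript*

## Abstract

In Online Submodular Welfare, items arrive one at a time and must be given irrevocably to agents with submodular valuations. For i.i.d. items, Kapralov, Post and Vondrák [15] proved in 2013 that the greedy algorithm is $(1-\frac1e)$-competitive, and that no polynomial-time algorithm does better unless $\mathrm{NP}=\mathrm{RP}$. Their bound is computational. It leaves open how much is lost because the items arrive online.

We prove that no online algorithm has a competitive ratio above $1-\frac1e$, even if it knows the distribution and has unlimited computational power. This determines the optimal ratio. The best unconditional upper bound we are aware of was $0.8206\ldots$, inherited from bipartite matching. Our instance uses coverage valuations and a uniform distribution, and its analysis is elementary.

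The same construction gives the optimal ratio for every class of concave coverage valuations under known distributions.

## 1 Introduction

Online Submodular Welfare contains online bipartite matching, AdWords, and display ads with free disposal as special cases. It also models objectives that these problems cannot express, such as the number of distinct people reached by an advertising campaign. We determine its optimal competitive ratio under independent stochastic arrivals.

We first describe the problem. There are $n$ agents, each with a known monotone valuation that has diminishing returns. A sequence of $m$ items arrives, and each item reveals its *type* on arrival. The algorithm must give the item to an agent, or discard it, before it sees the next one. The *welfare* is the sum of the agents' values for their final bundles. An algorithm is $c$-competitive if its expected welfare is at least $c$ times the expected welfare of the best allocation in hindsight.

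For adversarial items, the greedy algorithm is $\frac12$-competitive [14, 19]. Kapralov, Post and Vondrák [15] showed that its ratio rises to $1-\frac1e$ when the types are i.i.d., even if their distribution is unknown. They also showed that a better polynomial-time algorithm would imply $\mathrm{NP}=\mathrm{RP}$.

That hardness result does not concern missing information, since the *offline* problem is already NP-hard to approximate beyond $1-\frac1e$ [16]. Moreover, $1-\frac1e$ is not the right answer in the best-studied special cases. With a known distribution it can be beaten for matching [13] and for AdWords with arbitrary bids [8]. Very recently, the ratio $1-e^{1-e}=0.8206\ldots$ was achieved for matching [11] and for edge weights with free disposal [1]. The first algorithm to achieve it does not run in polynomial time. To our knowledge, nothing ruled out the same guarantee for all submodular valuations.

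We show that the general problem admits no improvement over $1-\frac1e$.

**Theorem 1.** *For all sufficiently large $n$, there is an instance with $n$ agents, coverage valuations, and i.i.d. uniform item types, on which every online algorithm has competitive ratio at most*
$$1-\frac1e+O\left(\frac{\log\log n}{\log n}\right).$$
*The algorithm may be randomized and computationally unbounded, and it may know the valuations, the distribution and the number of items.*

Greedy is therefore optimal among all online algorithms for i.i.d. items. It also follows that the three arrival models in Table 1 have the same optimal ratio. This is not so for matching, where both an unknown distribution [11] and non-identical distributions [22] make the problem strictly harder.

| Setting | Best algorithm | Our UB | Previous unconditional UB |
|---|---|---|---|
| I.I.D. items, known distribution | $1-\frac1e$ [15] | $1-\frac1e$ | $0.8206\ldots$ [9] |
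| I.I.D. items, unknown distribution | $1-\frac1e$ [15] | $1-\frac1e$ | below $0.8206\ldots$ [11] |
| Independent items, known distributions | $1-\frac1e$ (via [2, 7]) | $1-\frac1e$ | $0.75$ [22] |

*Table 1: Competitive ratios for Online Submodular Welfare. The last column lists the best earlier bounds known to us that hold for all algorithms. Each comes from matching.*

In our instance, every agent splits the set of types into blocks of size $k$, and there are $k$ items per agent. A complete block is worth $1$ to the agent. A bundle of $k$ items from different blocks is worth only $1-(1-\frac1k)^k$. There are many more types than items, so an online algorithm almost never obtains two items from one block. On the other hand, each agent has so many blocks that, in hindsight, almost all agents can receive complete blocks simultaneously.

The construction extends beyond plain coverage. Suppose that an element covered $j$ times contributes $\varphi(j)$, for a concave function $\varphi$. We prove that the optimal ratio under known distributions is then exactly
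$$\inf_{\ell\in\{1,2,\ldots\}}\frac{\mathbb E[\varphi(\mathrm{Poisson}(\ell))]}{\varphi(\ell)}.$$

**Paper Organization.** Section 2 explains the construction informally, and Section 3 discusses earlier work. Section 4 fixes the model and states the two results that we import. Section 5 proves Theorem 1, and Section 6 shows that it is tight. Section 7 treats concave coverage valuations. Section 8 lists some open problems.

## 2 Overview

An impossibility result needs an instance with a high offline optimum that an online algorithm cannot approach. With a known distribution, these requirements pull against each other. If the good bundles consist of frequent types, the algorithm can choose bundles in advance and wait for their items. If they consist of rare types, a given good bundle will hardly ever arrive, and the offline optimum is in danger. We use rare types, and we compensate with a very large number of good bundles.

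**Our Main Construction.** We take $n$ agents, $m=kn$ items and $T=rm$ equally likely types. The parameters satisfy $k\ll r\ll n$. Each agent has its own partition of the types into blocks of size $k$.

Once the algorithm has given away an item, the only block of that item that still matters is its block in the owner's partition. The items assigned so far thus single out at most $mk$ types. The next item has one of these types with probability at most $k/r$. So, whatever the algorithm does, nearly all items of an agent lie in different blocks. By concavity, the welfare per agent is then at most about $1-(1-\frac1k)^k$. This argument works for every choice of partitions and every $n$.

For the offline optimum we choose the partitions at random and serve the agents in turn. As long as roughly $m/r$ of the arrived types are unused, a given block of the next agent is fully available with probability at least $r^{-2k}$. This probability is tiny, but it does not depend on $n$, and the agent has $rn$ blocks. For large $n$, the process therefore continues until almost all items are used.

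**A Class of Constructions.** These two arguments use very little about the valuations. They need only the value of a complete block, the value of items from different blocks, and a bound on the contribution of a single item. In Section 7, a complete block covers every element exactly $\ell$ times, while $k$ items from different blocks cover it $\mathrm{Bin}(k,\ell/k)$ times. Optimizing over $\ell$ gives a tight bound for every concave $\varphi$.

**Previous Constructions.** Both ingredients have antecedents. The valuation of a single agent is the product partition system of Feige's hardness proof for Max $k$-Cover [12]. Gadgets of this kind also underlie the computational bounds of [4, 5, 15, 16], where the good solution is hidden behind an NP-hard problem.

The idea of using many disjoint groups, each unlikely to be fully realized, appears in the lower bounds of Babaioff, Immorlica and Kleinberg [3] and of Kleinberg and Weinberg [17]. There, a feasibility constraint allows the algorithm only one group, and the optimum needs only one realized group. We have no such constraint, and an agent who received all items would get its full value. The loss must instead come from competition between agents, so we need realized groups that partition almost all the items.

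## 3 Related Work

Offline Submodular Welfare has a $(1-\frac1e)$-approximation, due to Vondrák [23]. Improving this factor is NP-hard [16], and it requires exponentially many value queries [21]. Neither statement limits an online algorithm that has unbounded time and a full description of the valuations.

For adversarial arrivals, the ratio $\frac12$ is optimal for polynomial-time algorithms unless $\mathrm{NP}=\mathrm{RP}$ [15]. For items in random order, Korula, Mirrokni and Zadimoghaddam [18] proved that greedy beats $\frac12$, and Buchbinder, Feldman, Filmus and Garg [6] simplified and improved their analysis. The i.i.d. analysis of greedy in [15] extends that of Devanur, Jain, Sivan and Wilkens [10] for AdWords.

Matching with a known distribution was introduced by Feldman, Mehta, Mirrokni and Muthukrishnan [13]. Its optimal ratio is $1-e^{1-e}$: the upper bound is due to Chierichetti, Giacchini, Panconesi and Vattani [9], and the algorithm to Dütting, Feldman and Molina [11]. Afshinmehr and Ashuri [1] obtained the same ratio for edge weights with free disposal. These algorithmic results hold for Poisson arrivals, and asymptotically for i.i.d. arrivals. Theorem 1 shows that they do not extend to coverage valuations. For independent non-identical arrivals, Tang, Wu and Wu [22] and Chen, Huang and Sun [8] gave algorithms that beat $1-\frac1e$ for matching problems.

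Concave coverage objectives were studied offline by Barman, Fawzi, Ghoshal and Gürpınar [5] and by Barman, Fawzi and Fermé [4]. The latter paper introduced the *Poisson concavity ratio* and showed that it is the threshold of polynomial-time approximability for sublinear $\varphi$. Section 7 shows that the same number measures the cost of online arrival.

## 4 Preliminaries

**The Model.** We write $[T]=\{1,\ldots,T\}$ for the set of types. A *bundle* is a finite multiset of types, and $S+\tau$ is the bundle $S$ with one more copy of $\tau$. Each agent $a\in[n]$ has a monotone valuation $v_a$ on bundles, with $v_a(\varnothing)=0$. Valuations have *diminishing returns*:
$$v_a(S+\tau)-v_a(S)\ge v_a(S'+\tau)-v_a(S')\qquad\text{whenever } S\subseteq S'.$$

The item types $\tau_1,\ldots,\tau_m$ are independent. They are identically distributed unless we say otherwise. We write $\mathrm{ALG}$ for the welfare of an algorithm, and $\mathrm{OPT}$ for the maximum welfare of an allocation of the realized items. The *optimal competitive ratio* of a class of instances is the supremum of the $c$ for which some online algorithm has $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathbb E[\mathrm{OPT}]$ on every instance in the class.

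**Lookahead.** An algorithm has *lookahead* $L$ if its decision on item $s$ depends only on the instance, on its own random bits, and on the types of the first $s+L$ items. An online algorithm has lookahead $0$.

**Coverage Valuations.** A coverage valuation is given by a finite set $U$ of elements with non-negative weights, and by a subset of $U$ for each type. We say that the type *covers* the elements of its subset. The value of a bundle is the total weight of the elements covered by at least one of its items. Such a valuation is monotone and has diminishing returns.

**Known Results.** We use the next two facts only to show that our upper bound is attained.

**Fact 2** ([15]). *For i.i.d. items and monotone valuations with diminishing returns, the algorithm that gives each item to an agent of largest marginal value is $(1-\frac1e)$-competitive.*

**Fact 3** (Correlation gap [2, 7]). *Let $f$ be a non-negative monotone submodular function on a finite ground set, and let $X$ be any random subset of that set. Let $X'$ contain each element $e$ independently with probability $\Pr[e\in X]$. Then $\mathbb E[f(X')]\ge(1-\frac1e)\,\mathbb E[f(X)]$.*

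## 5 Impossibility Result

We begin with the instance.

**Definition 4 (Main Instance).** Let $k\ge2$, $r\ge2$ and $n\ge1$ be integers. There are $n$ agents and $m=kn$ items. The item types are independent and uniform in $[T]$, where $T=rm$.

Each agent $a$ has a partition $\mathcal P_a$ of $[T]$ into $rn$ *blocks* of size $k$. Its elements are the tuples in $U_a=\prod_{B\in\mathcal P_a}B$, each of weight $1/|U_a|$. A type covers a tuple if it is one of the tuple's coordinates. We let $v_a$ be the resulting coverage valuation.

The partitions are part of the instance, so the algorithm knows them. We choose them in Section 5.2.

**Observation 5.** *For every agent $a$:*

1. *a bundle made of the $k$ types of one block of $\mathcal P_a$ has value $1$;*
2. *a bundle of $c$ items that lie in $c$ different blocks of $\mathcal P_a$ has value $g(c)=1-(1-\frac1k)^c$;*
3. *adding one item to any bundle increases its value by at most $\frac1k$.*

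*Proof.* The value of a bundle is the probability that it covers a uniformly random tuple of $U_a$. Such a tuple picks one uniform type from each block, independently across blocks. All three statements follow. ∎

Section 5.1 bounds the welfare of online algorithms for arbitrary partitions. Section 5.2 finds partitions for which the offline optimum is close to $n$.

### 5.1 Online Allocation

Consider a run of an algorithm. We call item $t$ a *repeat* if some item $s<t$ is given to an agent $a$ for which $\tau_s$ and $\tau_t$ lie in the same block of $\mathcal P_a$. This includes the case $\tau_s=\tau_t$. It does not matter who receives item $t$.

**Lemma 6.** *For any partitions and any algorithm with lookahead $L$, the expected number of repeats is at most $m\cdot\frac{k/2+L}{r}$.*

*Proof.* For $s<t$, let $E_{s,t}$ be the event that item $s$ is given to an agent whose partition has $\tau_s$ and $\tau_t$ in the same block. The number of repeats is at most the number of these events that occur.

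Suppose first that $t>s+L$. Condition on the algorithm's random bits and on $\tau_1,\ldots,\tau_{s+L}$. This determines the owner of item $s$, if there is one, and the block of $\tau_s$ in the owner's partition. The type $\tau_t$ is still uniform in $[T]$. Hence $\Pr[E_{s,t}]\le k/T$.

Suppose next that $s<t\le s+L$. The blocks that contain $\tau_s$ in the $n$ partitions have at most $nk$ types in total. The event $E_{s,t}$ requires $\tau_t$ to be one of them. Since $\tau_t$ is independent of $\tau_s$, we get $\Pr[E_{s,t}]\le nk/T=1/r$.

There are at most $m^2/2$ pairs of the first kind and at most $mL$ of the second. The expected number of repeats is therefore at most
$$\frac{m^2}{2}\cdot\frac{k}{rm}+\frac{mL}{r}=m\cdot\frac{k/2+L}{r}.\qquad∎$$

**Theorem 7.** *For any partitions, every algorithm with lookahead $L$ satisfies*
$$\mathbb E[\mathrm{ALG}]\le n\cdot\left(1-\Big(1-\frac1k\Big)^k+\frac{k/2+L}{r}\right)$$
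*on the instance of Definition 4.*

*Proof.* Fix a run. Let $Q$ be the number of repeats, and let $c_a$ be the number of items of agent $a$ that are not repeats. These $c_a$ items lie in different blocks of $\mathcal P_a$: if two of them shared a block, the later one would be a repeat. Parts 2 and 3 of Observation 5 then give
$$\mathrm{ALG}\le\sum_{a=1}^n g(c_a)+\frac Qk.$$

The function $g$ is non-decreasing and concave on the non-negative integers. Setting $\lambda=g(k+1)-g(k)\ge0$, we thus have $g(c)\le g(k)+\lambda(c-k)$ for every integer $c\ge0$. Since $\sum_a c_a\le m=kn$, it follows that
$$\sum_{a=1}^n g(c_a)\le n\cdot g(k).\tag{1}$$
Taking expectations, and using Lemma 6 together with $m/k=n$, proves the theorem. ∎

### 5.2 Optimal Allocation

We say that an allocation *serves* agent $a$ if it gives $a$ one item of each type in some block of $\mathcal P_a$. We will show that almost all agents can be served. The key step is that a random partition is likely to have a block inside any fixed set that is not too small.

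**Lemma 8.** *Fix $R\subseteq[T]$ with $|R|\ge\frac mr+k$. Let $\mathcal P$ be a uniformly random partition of $[T]$ into blocks of size $k$. The probability that no block of $\mathcal P$ is contained in $R$ is at most $r^{2k-1}/n$.*

*Proof.* Generate $\mathcal P$ by cutting a uniformly random permutation of $[T]$ into consecutive blocks $B_1,\ldots,B_{rn}$. Write $u=|R|$. Each block is contained in $R$ with probability
$$p=\prod_{i=0}^{k-1}\frac{u-i}{T-i}\ge\left(\frac{u-k}{T}\right)^k\ge\left(\frac{m/r}{rm}\right)^k=r^{-2k}.$$
For $j\neq j'$, we have
$$\Pr[B_{j'}\subseteq R\mid B_j\subseteq R]=\prod_{i=0}^{k-1}\frac{\max(u-k-i,\,0)}{T-k-i}\le p,$$
because $\frac{x-k}{y-k}\le\frac xy$ whenever $0\le x\le y$ and $y>k$.

Let $X$ be the number of blocks contained in $R$. It is a sum of indicators with non-positive covariances, so $\mathrm{Var}[X]\le\mathbb E[X]$. By Chebyshev's inequality,
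$$\Pr[X=0]\le\frac{\mathrm{Var}[X]}{\mathbb E[X]^2}\le\frac1{\mathbb E[X]}=\frac1{rnp}\le\frac{r^{2k-1}}n.\qquad∎$$

**Theorem 9.** *Suppose that $n\ge r^{2k}$. There are partitions $\mathcal P_1,\ldots,\mathcal P_n$ and an offline allocation rule that serves at least $(1-\frac3r)\,n$ agents in expectation. In particular, $\mathbb E[\mathrm{OPT}]\ge(1-\frac3r)\,n$ for these partitions.*

*Proof.* Draw the partitions uniformly at random, independently of each other and of the items. Let $R_1$ be the set of types that occur among the items, and let $D=|R_1|$. The difference $m-D$ is at most the number of pairs of items with equal types. Hence
$$\mathbb E[D]\ge m-\frac{m^2}{2T}=m\left(1-\frac1{2r}\right).\tag{2}$$

Process the agents in the order $a=1,\ldots,n$. If some block of $\mathcal P_a$ is contained in $R_a$, let $B$ be the lexicographically first one. Give agent $a$ one item of each type in $B$, and set $R_{a+1}=R_a\setminus B$. Otherwise, give the agent nothing and set $R_{a+1}=R_a$. The chosen blocks are disjoint, so this is a valid allocation. Let $G$ be the number of agents that it serves.

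Let $F$ be the number of agents $a$ that are not served although $|R_a|\ge\frac mr+k$. The set $R_a$ is determined by the items and by $\mathcal P_1,\ldots,\mathcal P_{a-1}$, so it is independent of $\mathcal P_a$. Applying Lemma 8 to each agent, conditionally on $R_a$, gives
$$\mathbb E[F]\le r^{2k-1}.\tag{3}$$

We claim that every outcome satisfies
$$G\ge\frac Dk-\frac nr-1-F.\tag{4}$$
If $|R_a|\ge\frac mr+k$ for all $a\in[n]$, then $G=n-F\ge\frac Dk-F$. Otherwise, some $a$ has $D-kG\le|R_a|<\frac mr+k$, and so $G>\frac Dk-\frac nr-1$. This proves (4).

Combining (2), (3) and (4), we obtain
$$\mathbb E[G]\ge n\left(1-\frac3{2r}\right)-1-r^{2k-1}.$$
The assumption $n\ge r^{2k}$ gives $r^{2k-1}\le\frac nr$ and $1\le\frac n{2r}$. Thus $\mathbb E[G]\ge(1-\frac3r)\,n$.

This expectation is over both the partitions and the items. Some fixed choice of partitions therefore satisfies the same bound in expectation over the items alone. By Observation 5, every served agent has value $1$, so $\mathrm{OPT}\ge G$. ∎

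Theorem 7 holds for all partitions, including those given by Theorem 9. We can now combine the two.

*Proof of Theorem 1.* Let $k$ be the largest integer with $k^{4k}\le n$, so that $k=\Theta(\log n/\log\log n)$. Set $r=k^2$. Then $n\ge r^{2k}$, and we may use the partitions of Theorem 9. By Theorem 7 with $L=0$, every online algorithm satisfies
$$\frac{\mathbb E[\mathrm{ALG}]}{\mathbb E[\mathrm{OPT}]}\le\frac{1-(1-\frac1k)^k+\frac1{2k}}{1-\frac3{k^2}}.$$
Since $(1-\frac1k)^{k-1}\ge\frac1e$, we have $(1-\frac1k)^k\ge\frac1e-\frac1{ek}$. The right-hand side is therefore at most $1-\frac1e+O(\frac1k)$. ∎

The bound also survives a polynomial amount of lookahead and a sublinear number of corrections.

**Corollary 10.** *For every $\epsilon>0$ there are a constant $c>0$ and a sequence of i.i.d. coverage instances, with $n\to\infty$, on which the following holds. Every algorithm that has lookahead at most $n^c$, and that may reassign $o(m)$ items after seeing the whole input, has competitive ratio at most $1-\frac1e+\epsilon+o(1)$.*

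*Proof.* Fix $k\ge2$ with $\frac1{ek}\le\epsilon$. Take $c=\frac1{4k}$, $r=\lfloor n^{1/(2k)}\rfloor$, and the partitions of Theorem 9. Then $\mathbb E[\mathrm{OPT}]\ge n-o(n)$.

Since $(k/2+n^c)/r=o(1)$, Theorem 7 bounds the expected welfare before the reassignments by $(1-\frac1e+\epsilon+o(1))\,n$. Each reassignment adds at most $\frac1k$ to the welfare, for a total of $o(m/k)=o(n)$. ∎

## 6 Tightness

For i.i.d. items, Fact 2 already matches Theorem 1. For known non-identical distributions, we use the standard method of following the statistics of the offline optimum (see, e.g., [20, 22]). Its guarantee is a routine consequence of Fact 3. We include the proof because Section 7 uses the same algorithm.

**The Resampling Algorithm.** Fix an optimal allocation for each possible sequence of types. When item $t$ arrives, draw fresh independent types for the other $m-1$ positions from their distributions. Give item $t$ to the agent that receives it in the optimal allocation of the resulting sequence.

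Under this algorithm, the pairs (type of item $t$, owner of item $t$) are independent across $t$. Each pair has the same distribution as it has in the offline optimum.

**Lemma 11.** *The resampling algorithm is $(1-\frac1e)$-competitive for independent items with known distributions.*

*Proof.* Fix an agent $a$. For $X\subseteq[m]\times[T]$, let $f(X)$ be the value under $v_a$ of the multiset of second coordinates of $X$. Then $f$ is monotone and submodular.

Let $X$ be the set of pairs $(t,\tau_t)$ that $a$ receives in the optimum, and let $Y$ be the set that it receives from the algorithm. Put $y_e=\Pr[e\in X]=\Pr[e\in Y]$, and let $X'$ contain each pair $e$ independently with probability $y_e$.

Let $Y_t$ and $X'_t$ be the restrictions of $Y$ and $X'$ to $\{t\}\times[T]$. The sets $Y_t$ are independent, and each has at most one element. For any fixed set $A$ of pairs, submodularity gives
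$$\mathbb E[f(A\cup X'_t)]\le f(A)+\sum_{e\in\{t\}\times[T]}y_e\big(f(A\cup\{e\})-f(A)\big)=\mathbb E[f(A\cup Y_t)].$$
Replacing $X'_t$ by $Y_t$ for one $t$ at a time shows that $\mathbb E[f(Y)]\ge\mathbb E[f(X')]$. By Fact 3, this is at least $(1-\frac1e)\,\mathbb E[f(X)]$. Summing over the agents completes the proof. ∎

The instance of Theorem 1 belongs to all three models of Table 1. Together with Fact 2 and Lemma 11, it determines their ratios.

**Theorem 12.** *The optimal competitive ratio of Online Submodular Welfare is exactly $1-\frac1e$ in each of the following models:*

- *i.i.d. items from a known distribution;*
- *i.i.d. items from an unknown distribution;*
- *independent items from known distributions.*

*The same holds when all valuations are coverage valuations.*

## 7 Generalization to Concave Coverage Valuations

We now allow an element to gain value when it is covered more than once. Let $\varphi$ be a non-decreasing concave function on the non-negative integers, with $\varphi(0)=0$ and $\varphi(1)=1$. All its increments then lie in $[0,1]$.

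A *$\varphi$-coverage valuation* has the form
$$v(S)=\sum_{u\in U}w_u\cdot\varphi\big(N_u(S)\big).$$
Here $w_u\ge0$, and $N_u(S)$ is the number of items of $S$, counted with multiplicity, that cover $u$. Ordinary coverage is the case $\varphi(j)=\min(j,1)$. Following [4], define
$$h(\mu)=\mathbb E[\varphi(\mathrm{Poisson}(\mu))]\qquad\text{and}\qquad\alpha_\varphi=\inf_{\ell\in\{1,2,\ldots\}}\frac{h(\ell)}{\varphi(\ell)}.$$

**Definition 13 (Generalized Instance).** Fix an integer $1\le\ell\le k$. The agents, items, types and partitions are as in Definition 4. An element of agent $a$ is now a tuple that picks an $\ell$-subset of each block of $\mathcal P_a$. All tuples have equal weight, and the weights sum to $1$. A type covers a tuple if it belongs to one of the picked subsets. Agent $a$ has the resulting $\varphi$-coverage valuation.

**Lemma 14.** *For every $\epsilon>0$, there is an instance as in Definition 13 on which no online algorithm has competitive ratio above $\alpha_\varphi+\epsilon$.*

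*Proof.* Let $p=\ell/k$. A given type covers a uniformly random tuple with probability $p$, and types from different blocks do so independently. Observation 5 therefore becomes:

1. a complete block has value $\varphi(\ell)$;
2. $c$ items from different blocks have value $g(c)=\mathbb E[\varphi(\mathrm{Bin}(c,p))]$;
3. one item adds at most $p$ to the value of any bundle.

With $Z\sim\mathrm{Bin}(c,p)$, we have $g(c+1)-g(c)=p\cdot\mathbb E[\varphi(Z+1)-\varphi(Z)]$. This is non-negative and non-increasing in $c$. So $g$ is again non-decreasing and concave, and (1) applies.

Lemma 6 does not involve the valuations. The proof of Theorem 7 thus gives
$$\mathbb E[\mathrm{ALG}]\le n\cdot g(k)+p\cdot\frac{mk}{2r}=n\left(g(k)+\frac{\ell k}{2r}\right).$$

We next compare $g(k)$ with $h(\ell)$. Since $1-e^{-p}\le p$, a Bernoulli variable $I$ and a Poisson variable $J$, both of mean $p$, can be coupled so that $J\ge1$ implies $I=1$. Their means are equal, so
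$$\mathbb E|I-J|=2\Pr[I=1,\,J=0]=2(p-1+e^{-p})\le p^2.$$
Sum $k$ independent copies of this coupling. As $\varphi$ is $1$-Lipschitz, we get $g(k)\le h(\ell)+\ell^2/k$.

The number of agents served in Theorem 9 does not involve the valuations either. For $n\ge r^{2k}$, there are thus partitions with $\mathbb E[\mathrm{OPT}]\ge(1-\frac3r)\,n\,\varphi(\ell)$. Taking $r=k^2$ yields
$$\frac{\mathbb E[\mathrm{ALG}]}{\mathbb E[\mathrm{OPT}]}\le\frac{h(\ell)+\frac{\ell^2}k+\frac\ell{2k}}{(1-\frac3{k^2})\,\varphi(\ell)}.$$
Choose $\ell$ with $h(\ell)/\varphi(\ell)\le\alpha_\varphi+\epsilon/2$, and then take $k$ large enough. ∎

The algorithmic side applies the Poisson comparison of [4, 5] to the resampling algorithm.

**Lemma 15.** *For $\varphi$-coverage valuations and independent items with known distributions, the resampling algorithm is $\alpha_\varphi$-competitive.*

*Proof.* Extend $\varphi$ to $[0,\infty)$ by linear interpolation. The extension is concave.

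The function $h$ is also concave, because
$$h''(\mu)=\mathbb E[\varphi(J+2)-2\varphi(J+1)+\varphi(J)]\le0\qquad\text{for }J\sim\mathrm{Poisson}(\mu).$$
The inequality $h\ge\alpha_\varphi\cdot\varphi$ holds at all non-negative integers, and $\varphi$ is linear between consecutive integers. Hence
$$h(\mu)\ge\alpha_\varphi\cdot\varphi(\mu)\qquad\text{for all real }\mu\ge0.\tag{5}$$

Fix an agent and one of its elements. Let $N^\star$ and $N$ be the number of times that the element is covered by the agent's bundle in the optimum and under the algorithm, respectively. They have the same mean $\mu$, and $N$ is a sum of independent Bernoulli variables.

For integers $z,j\ge0$, concavity gives $\varphi(z+j)\le\varphi(z)+j\,(\varphi(z+1)-\varphi(z))$, with equality when $j\in\{0,1\}$. Replacing a Bernoulli summand of $N$ by an independent Poisson variable of the same mean therefore cannot increase $\mathbb E[\varphi(N)]$. Replacing all summands shows that $\mathbb E[\varphi(N)]\ge h(\mu)$. By (5) and Jensen's inequality,
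$$\mathbb E[\varphi(N)]\ge h(\mu)\ge\alpha_\varphi\cdot\varphi(\mu)\ge\alpha_\varphi\cdot\mathbb E[\varphi(N^\star)].$$
Multiply by the weight of the element, and sum over all elements and agents. ∎

Lemmas 14 and 15 give the exact ratio.

**Theorem 16.** *For $\varphi$-coverage valuations, the optimal competitive ratio is $\alpha_\varphi$, both for i.i.d. items from a known distribution and for independent items from known distributions.*

For example, suppose that an advertiser values only the first $b$ exposures of each person, so that $\varphi(j)=\min(j,b)$. Since $h$ is concave and non-decreasing with $h(0)=0$, the infimum defining $\alpha_\varphi$ is attained at $\ell=b$. The optimal ratio is then $1-b^be^{-b}/b!$.

## 8 Conclusion

With i.i.d. items, online arrival alone costs a factor of $1-\frac1e$ in submodular welfare. Neither knowledge of the distribution nor unlimited computation improves on the worst-case guarantee of greedy.

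Three questions remain open.

1. Our instance needs $\exp(O(\frac1\epsilon\log\frac1\epsilon))$ agents to come within $\epsilon$ of $1-\frac1e$. What is the optimal ratio for a fixed number of agents?
2. Can the ratio $\alpha_\varphi$ be achieved for every $\varphi$ when the distribution is unknown?
3. What is the optimal ratio for AdWords with arbitrary bids and a known distribution? It is strictly larger than $1-\frac1e$ [8].
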